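\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\begin{center}
{\large\bf The Angular Momentum Anomaly of Fermi Superfluids\\ without Axial Symmetry}

\vskip 0.5 truecm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the angular momentum of the vacuum of a trapped Fermi superfluid with an arbitrary smooth order parameter, which need not be axisymmetric, gapped, or slowly varying on the scale of the coherence length. Starting from the Bogoliubov--de Gennes Hamiltonian, we prove that in the weak coupling limit the answer is the Fermi surface average of a rotation number attached to each classical orbit. The helicity formula for textures in $^3$He-A follows with an error bound, and the spectral flow formula is extended to $s$-wave vortices with cores of any shape. We also obtain a bound on the angular momentum, and a closed formula for a chiral superfluid in a disc of any radius.
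\end{abstract}

\tableofcontents

\section{Introduction}

The charge held by an inhomogeneous fermionic vacuum can be found in two ways. One can integrate an anomaly equation, or one can fill the negative energy levels and count. Volovik and Vachaspati \cite{VV}, following \cite{Vol95}, compared the two for the angular momentum of a vortex in $^3$He-A, which they took as a model for the baryon number of electroweak strings. For an axisymmetric texture of the orbital axis $\hat l$, the anomaly equation gives (Eq.~(6.7.6) of \cite{VV})
$$
\langle{\bf L}_3\rangle-\frac{\hbar N}{2}
=-\frac\hbar2\int d^3x\; n_N\,(x\times\hat l)_3\;\hat l\cdot(\nabla\times\hat l),
\eqno(1.1)
$$
where $n_N$ is the density of atoms and $N$ is their number. Counting levels gives, for the conserved combination $Q$ of angular momentum and particle number,
$$
\langle Q\rangle=-\frac12\sum_a s_aQ_a^2 .
\eqno(1.2)
$$
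Here $Q_a$ is the point where a branch of the spectrum crosses zero, and $s_a=\pm1$ for a downward or upward crossing. This is Eq.~(6.7.10) of \cite{VV}, with the signs of \cite{Vol14}.

Each method has a restriction. The first rests on a gradient expansion \cite{MM,GNS}, which fails at the gap nodes and in vortex cores. The second needs axial symmetry, since otherwise the levels have no quantum number $Q$. This excludes several of the vortices reviewed in \cite{VV}, such as the A-phase vortex in a magnetic field and the B-phase vortex with an asymmetric core.

Later work has developed the second method. Tada, Nie and Oshikawa \cite{TNO} found that a large disc with $(p_1+ip_2)^\nu$ pairing has $\langle{\bf L}_3\rangle=\hbar N/2$ for $\nu=1$, while for $\nu\ge2$ the angular momentum is cancelled by the edge states. The roles of the boundary, the trap and the pairing strength are studied in \cite{Vol14,SA,Sauls,HTK,Ojanen,Tada18}. Prem, Moroz, Gurarie and Radzihovsky \cite{Prem} found a reduction of order $(k_F\xi)^2$ for multiply quantized vortices, $\xi$ being the coherence length, and He and Nie \cite{HeNie} combined vortices with chiral pairing. These calculations of the spectral asymmetry are made for axisymmetric states, numerically or with the quasiclassical approximation taken as given. The zero modes of asymmetric cores have also been studied \cite{Vol01,MRS}, but we know of no general formula for the charge which they accumulate.

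Here we remove both restrictions. The main result, Eq.~(2.3.1), holds for any smooth pairing matrix and any ratio of $\xi$ to the size of the system. It is stated in Sec.~2 and proved in Sec.~3. The remaining sections apply it to textures, to asymmetric vortices and to the disc.

The ingredients come from two subjects. The equations on a trajectory are those of Andreev and Eilenberger \cite{AE}, in the Riccati form of \cite{SM}. The rotation number, and its relation to the Green function, are due to Johnson and Moser \cite{JM}. What is new is that this number gives the angular momentum of the full quantum problem, together with the consequences of that fact.

\section{Fermions in a trap and on classical orbits}

\subsection{Bogoliubov fermions}

We consider atoms of spin 1/2 and mass $m$ in $d=2$ or $3$ dimensions, with
$$
\epsilon(x,p)=\frac{p^2}{2m}+V(x),\qquad h=-\frac{\hbar^2\nabla^2}{2m}+V(x).
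\eqno(2.1.1)
$$
The chemical potential is included in $V$. The container, but not the order parameter, is invariant under rotations about the third axis. Thus $L=x_1p_2-x_2p_1$ is conserved by the classical motion, and its operator $\hat L$ commutes with $h$. Polar coordinates in the $(x_1,x_2)$ plane are $(r,\phi)$.

The Fermi surface in phase space is $\Sigma=\{\epsilon=0\}$. It carries the invariant measure $d\mu=\delta(\epsilon)\,dx\,dp$ and encloses a volume $\Omega>0$. We write $X_t$ for the orbit of a point $X=(x,p)$, and impose two conditions.

\smallskip\noindent
(a) $V$ is smooth and tends to $+\infty$, and $V+{\rm const}$ is an order function dominating all its derivatives, as required in semiclassical calculus \cite{DS}. For some $\Lambda>0$ one has $\nabla V\ne0$ wherever $|V|\le\Lambda$.

\smallskip\noindent
(b) The closed orbits fill a subset of $\Sigma$ of measure zero.

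\smallskip
An axisymmetric harmonic trap in $d=3$ satisfies these conditions if its two frequencies have an irrational ratio. So do the traps
$$
V=E_F\left[(|x|/R)^{2k}-1\right],\qquad k=2,3,\dots
\eqno(2.1.2)
$$
Indeed, the angle swept in one radial period is analytic in the angular momentum. It is not constant, since it tends to $\pi$ for radial orbits and to $2\pi/\sqrt{2k+2}$ for circular ones.

The order parameter is any smooth $2\times2$ matrix $\Delta(x,p)$ with $\Delta(x,-p)^T=-\Delta(x,p)$. Only its values on $\Sigma$ will matter, and we take it to have compact support. The Bogoliubov--de Gennes Hamiltonian is $\hbar K$, where
$$
K=K_0+W,\qquad K_0=\tau_3\frac h\hbar,\qquad
W=\begin{pmatrix}0&\hat\Delta\\ \hat\Delta^\dagger&0\end{pmatrix},\qquad
\hat\Delta=c(h)\Op(\Delta)\,c(h).
\eqno(2.1.3)
$$
Here $\Op$ is Weyl quantization. The pairing cutoff $c$ is smooth and real, is supported in $(-\Lambda,\Lambda)$, and equals 1 near zero.

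The gap energy is $\hbar\Delta$, so that $\xi=v_F/|\Delta|$. The limit $\hbar\to0$ at fixed $V$ and $\Delta$ is therefore the weak coupling limit, $k_F\xi\to\infty$, at a fixed and arbitrary value of $R/\xi$.

Let $\Pi$ project on the states with $|h|\le\Lambda$. The other states are not affected by pairing, and all traces will be taken over the finite-dimensional range of $\Pi$, including spin and Nambu indices. Filling the negative levels gives
$$
\langle{\bf L}_3\rangle=-\frac14\Tr\hat L\,(\sgn K-\sgn K_0),\qquad
N-N_0=-\frac14\Tr\tau_3\,(\sgn K-\sgn K_0),
\eqno(2.1.4)
$$
where $N_0$ is the particle number of the normal state. If the ground state is degenerate, $\sgn K$ stands for some Hermitian operator of norm at most 1 on the kernel of $K$. The estimates below hold for every such choice.

\subsection{Rotation number of an orbit}

To each $X\in\Sigma$ we attach the Andreev operator on $L^2(\mathbb R,dt)\otimes\mathbb C^4$,
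$$
D_X=-i\tau_3\partial_t+\begin{pmatrix}0&\Delta(X_t)\\ \Delta(X_t)^\dagger&0\end{pmatrix}.
\eqno(2.2.1)
$$
For a spinor written as $(-iu,v)$, the equation $D_X\psi=i\omega\psi$ reads
$$
\dot u=-\omega u+\Delta v,\qquad \dot v=\omega v+\Delta^\dagger u .
\eqno(2.2.2)
$$
It implies
$$
\frac d{dt}\left(|v|^2-|u|^2\right)=2\re\omega\,\left(|v|^2+|u|^2\right).
\eqno(2.2.3)
$$
A plane of solutions $u=\zeta v$ evolves by the Riccati equation
$$
\dot\zeta=\Delta-2\omega\zeta-\zeta\Delta^\dagger\zeta .
\eqno(2.2.4)
$$

At $\omega=0$, Eq.~(2.2.3) shows that a contraction $\zeta$ remains a contraction and that a unitary $\zeta$ remains unitary. In the latter case $\frac{d}{dt}\arg\det\zeta=-2\im\tr(\Delta^\dagger\zeta)$. The {\it rotation number} is the mean angular velocity of the two eigenvalues of a unitary solution:
$$
\varrho(X)=\lim_{T\to\infty}\frac{F_T(X)}T,\qquad
F_T(X)=-\int_0^T\im\tr(\Delta^\dagger\zeta)\,dt .
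\eqno(2.2.5)
$$
For definiteness $F_T$ is calculated with $\zeta(0)=1$.

Let us check that the limit exists and that the initial value is irrelevant. Let $\Gamma(T)$ be the fundamental matrix of (2.2.2) at $\omega=0$. Since $\dot v=\Delta^\dagger\zeta v$,
$$
\int_0^T\tr(\Delta^\dagger\zeta)\,dt=\log\det\Gamma_{22}
+\log\det\left(1+\Gamma_{22}^{-1}\Gamma_{21}\zeta(0)\right),
$$
with both logarithms continuous in $T$. The identity $\Gamma\tau_3\Gamma^\dagger=\tau_3$ gives $\|\Gamma_{22}^{-1}\Gamma_{21}\|<1$. For $\|\zeta(0)\|\le1$ the last matrix thus has its eigenvalues in the right half-plane, and the imaginary part of its $\log\det$ lies in $(-\pi,\pi)$. Hence {\it replacing $\zeta(0)$ by any contraction changes the integral defining $F_T$ by less than $2\pi$.}

In particular $F_{jT}(X)$ differs from $\sum_{i<j}F_T(X_{iT})$ by at most $2\pi j$. Birkhoff's theorem, applied for arbitrarily large $T$, shows that $\varrho$ exists almost everywhere and that
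$$
\left|\int_\Sigma L\left(\varrho-\frac{F_T}T\right)d\mu\right|\le\frac{2\pi}T\int_\Sigma|L|\,d\mu .
\eqno(2.2.6)
$$

\subsection{Angular momentum of the vacuum}

The main result is the following. {\it Under conditions (a) and (b), for every order parameter $\Delta$,}
$$
\lim_{\hbar\to0}\frac{\langle{\bf L}_3\rangle}{\hbar N}
=\frac1{2\Omega}\int_\Sigma L\,\varrho\,d\mu ,
\qquad\quad \lim_{\hbar\to0}(2\pi\hbar)^dN=2\Omega .
\eqno(2.3.1)
$$

The vacuum has the angular momentum of a normal Fermi sea whose surface has been displaced, on each orbit, by the energy $\hbar\varrho/2$. The formula covers singlet and triplet pairing, non-unitary states, nodes, and vortex lines of any shape. We write $\mathcal L$ for the first limit in (2.3.1).

\section{From the fermion spectrum to the rotation number}

\subsection{Traces near the Fermi surface}

Put $\Tr_\hbar=(2\pi\hbar)^{d-1}\Tr$. We call a family of operators $B=\Pi B\Pi$ {\it admissible}, with symbol $b\in C_c^\infty$, if $\|B-\Op(b)\|\to0$. We use three standard facts \cite{DS,PR}, which concern only the normal Hamiltonian $h$.

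\smallskip\noindent
(1) An interval of length $\hbar$ in $[-\Lambda,\Lambda]$ contains at most $C\hbar^{1-d}$ eigenvalues of $h$.

\smallskip\noindent
(2) The operators $c(h)$ and $W$ are admissible, and $\hat L\Pi$ is uniformly bounded. Products of admissible operators are admissible, with the product of the symbols. If $B$ is admissible, so are $\hat LB$, with symbol $Lb$, and $B(s)=e^{ish/\hbar}Be^{-ish/\hbar}$, with symbol $b(X_s)$ (Egorov's theorem).

\smallskip\noindent
(3) If $B$ is admissible and the Fourier transform of $g$ is in $C_c^\infty$, then
$$
\Tr_\hbar\left[B\,g(h/\hbar)\right]\to\frac1{2\pi}\int g(E)\,dE\int_\Sigma\tr b\,d\mu .
\eqno(3.1.1)
$$

For short Fourier support, (3.1.1) is the usual trace formula. Longer times drop out by the argument of Duistermaat and Guillemin \cite{DG}. The part of $b$ supported away from closed orbits of bounded period contributes $O(\hbar^\infty)$, and the rest is supported on a set of arbitrarily small measure. This is the only use of condition (b).

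From these facts we obtain a limit theorem of the Szeg\H o type. Let $B_1,\dots,B_j$ be admissible and let $g_0,\dots,g_j$ belong to the Sobolev space $H^1(\mathbb R)$. Then
$$
\Tr_\hbar\left[g_0(h/\hbar)B_1g_1(h/\hbar)\cdots B_jg_j(h/\hbar)\right]
\to\int_\Sigma\tr\left[g_0(P)b_1g_1(P)\cdots b_jg_j(P)\right](0,0)\,d\mu .
\eqno(3.1.2)
$$
On the right $P=-i\partial_t$, each $b_i$ multiplies by $b_i(X_t)$, and $(0,0)$ denotes the value of the integral kernel.

To prove this, note that fact (1) bounds the Hilbert--Schmidt norm:
$$
\hbar^{d-1}\|\Pi g(h/\hbar)\|_{HS}^2\le C\sum_{i\in\mathbb Z}\sup_{[i,i+1]}|g|^2\le C'\|g\|_{H^1}^2 .
\eqno(3.1.3)
$$
Use this for $g_0$ and $g_j$, and the supremum norm for the other functions. The left side of (3.1.2) is then bounded by $C\prod\|g_i\|_{H^1}$, uniformly in $\hbar$. So is the right side, since the kernel of $g(P)$ is square integrable in each variable.

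By density we may therefore assume $g_i(E)=\int\check g_i(t)e^{itE}dt$ with $\check g_i\in C_c^\infty$. With $s_i=t_0+\dots+t_{i-1}$, the operator on the left is
$$
\int\prod_{i<j}\check g_i(t_i)\,dt_i\;\;B_1(s_1)\cdots B_j(s_j)\;e^{is_jh/\hbar}g_j(h/\hbar).
$$
The same identity holds on the right, with $P$ in place of $h/\hbar$. Facts (2) and (3) show that the two integrands agree in the limit, because $g(P)(0,0)=\int g\,dE/2\pi$. Fact (1) allows dominated convergence. This proves (3.1.2), and matrix-valued $g_i$ are treated entry by entry.

Now let $G=(K-z)^{-1}$ and $G_0=(K_0-z)^{-1}$, with $y=\im z>0$. Let $A$ be $1$ or $\hat L$, with symbol $a=1$ or $L$, and set
$$
M_A^\hbar(z)=\Tr_\hbar A(G-G_0)=\Tr_\hbar\left[A\,G_0WGWG_0\right].
$$
The term of first order in $W$ has dropped out because it is off-diagonal in Nambu space. The first inequality in (3.1.3) gives
$$
|M_A^\hbar(z)|\le C\,(y^{-2}+y^{-3}).
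\eqno(3.1.4)
$$

For large $y$ the expansion of $M_A^\hbar$ in powers of $W$ converges geometrically, uniformly in $\hbar$. By (3.1.2), each term tends to the corresponding term for the Andreev operator. The factor $a$ can be taken out because it is constant along orbits. Thus
$$
M_A^\hbar(z)\to M_A(z)=\int_\Sigma a\,\tr\left[(D_X-z)^{-1}-(\tau_3P-z)^{-1}\right](0,0)\,d\mu .
\eqno(3.1.5)
$$
Both sides are analytic for $y>0$. The bound (3.1.4) and Vitali's theorem extend (3.1.5) to the whole upper half-plane, so the pairing is not treated as a small perturbation.

\subsection{Green function on an orbit}

Take $z=i\omega$ with $\re\omega>0$. Let $S_\pm$ be the spaces of initial data of those solutions of (2.2.2) which are square integrable at $\pm\infty$. Since $D_X-i\omega$ is invertible, $S_+\oplus S_-=\mathbb C^4$. By (2.2.3), the form $|v|^2-|u|^2$ is positive on $S_-$ and negative on $S_+$. Both spaces therefore have dimension two, and $S_-$ is a graph $u=\zeta_\omega(X)v$ with $\|\zeta_\omega\|<1$. The function $\zeta_\omega(X_t)$ solves (2.2.4).

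The projection on $S_+$ along $S_-$ annihilates this graph, so it has the form
$$
\mathcal P=\begin{pmatrix}1-\zeta Y\\ -Y\end{pmatrix}\begin{pmatrix}1&-\zeta\end{pmatrix}
$$
for some $2\times2$ matrix $Y$. The Green function jumps by $i\tau_3$ at coinciding times, and its value at $(0^+,0)$ is $i\mathcal P\tau_3$ in the variables $(u,v)$. Subtracting the free value gives
$$
\tr\left[(D_X-i\omega)^{-1}-(\tau_3P-i\omega)^{-1}\right](0,0)=-2i\tr(Y\zeta).
\eqno(3.2.1)
$$
The resolvent identity shows that this Green function is analytic in $\omega$ and bounded uniformly in $X$. Hence $Y$ is bounded and $\zeta$ is analytic. By Cauchy's estimate, $\zeta'=\partial_\omega\zeta$ is bounded too.

Along the orbit, $\dot{\mathcal P}$ is the commutator of the coefficient matrix of (2.2.2) with $\mathcal P$. Its lower left block, and the derivative of (2.2.4), give
$$
\dot Y=2\omega Y-\Delta^\dagger+\Delta^\dagger\zeta Y+Y\zeta\Delta^\dagger,\qquad
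\dot\zeta'=-2\zeta-2\omega\zeta'-\zeta'\Delta^\dagger\zeta-\zeta\Delta^\dagger\zeta' .
$$
It follows that
$$
\frac d{dt}\tr(Y\zeta')=-\tr(\Delta^\dagger\zeta')-2\tr(Y\zeta).
$$
The left side integrates to zero against the invariant measure $a\,d\mu$. Therefore
$$
M_A(i\omega)=i\,w_a'(\omega),\qquad
w_a(\omega)=\int_\Sigma a\,\tr(\Delta^\dagger\zeta_\omega)\,d\mu .
\eqno(3.2.2)
$$

The function $w_a$ is bounded, since $\|\zeta_\omega\|<1$. For real $\omega$, integrating (2.2.4) from $t=-\infty$ gives $\|\zeta_\omega\|\le\sup\|\Delta\|/\omega$, so that $w_a(\infty)=0$.

To find the other limit, use the invariance of $L\,d\mu$ to replace the integrand of $w_L$ by its average over $0\le t\le T$. At fixed $T$, Gronwall's inequality shows that $\zeta_\omega(X_t)$ stays within $O(\omega)$ of the solution of the $\omega=0$ equation with the same initial value, uniformly in $X$. By Sec.~2.2,
$$
\im w_L(\omega)=-\int_\Sigma L\,\frac{F_T}T\,d\mu+O(1/T)+O_T(\omega).
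$$
Letting first $\omega\to0$ and then $T\to\infty$, we find from (2.2.6)
$$
\lim_{\omega\to0^+}\im w_L(\omega)=-\int_\Sigma L\,\varrho\,d\mu .
\eqno(3.2.3)
$$

\subsection{Spectral asymmetry}

It remains to pass from the resolvent to the discontinuous function in (2.1.4). Define
$$
S_\delta(E)=\frac2\pi\arctan\frac E\delta=\frac2\pi\int_\delta^\infty\re\frac{d\omega}{E-i\omega}.
$$
By (3.1.4), (3.1.5) and (3.2.2),
$$
\Tr_\hbar\hat L\left[S_\delta(K)-S_\delta(K_0)\right]\to\frac2\pi\im w_L(\delta).
\eqno(3.3.1)
$$
We approximate $\sgn E$ by $2S_\delta-S_{2\delta}$, in which the $1/E$ tails cancel:
$$
\left|\sgn E-2S_\delta(E)+S_{2\delta}(E)\right|\le\frac{C\delta^2}{E^2+\delta^2}
=C\delta\,\im\frac1{E-i\delta}.
\eqno(3.3.2)
$$

The trace of the right side is known. Eq.~(3.1.2) with $B_1=c(h)$ gives $\im\Tr_\hbar G_0(i\delta)\to2\mu(\Sigma)$, since the states with $c\ne1$ contribute only $O(\hbar)$. Then (3.2.2) gives $\im\Tr_\hbar G(i\delta)\to2\mu(\Sigma)+\re w_1'(\delta)$. Consequently
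$$
\begin{aligned}
\limsup_{\hbar\to0}\Big|\Tr_\hbar\hat L(\sgn K-\sgn K_0)
&-\frac2\pi\im\left[2w_L(\delta)-w_L(2\delta)\right]\Big|\\
&\le C\delta\left[4\mu(\Sigma)+\re w_1'(\delta)\right].
\end{aligned}
\eqno(3.3.3)
$$

The right side is non-negative and tends to zero along some sequence $\delta\to0$. Otherwise $\re w_1'(\delta)$ would exceed a positive multiple of $1/\delta$ for all small $\delta$, and $w_1$ would be unbounded. (A similar observation is used in \cite{CS} for the density of states.) This step requires no information about the nodes or the zero modes.

Combining (2.1.4), (3.2.3) and (3.3.3), we obtain
$$
\langle{\bf L}_3\rangle=\frac\hbar{(2\pi\hbar)^d}\left[\int_\Sigma L\,\varrho\,d\mu+o(1)\right].
\eqno(3.3.4)
$$
The bound (3.1.4) also holds for $A=\tau_3$. With (3.3.2) at $\delta=1$, it gives $N-N_0=O(\hbar^{1-d})$. Weyl's law for $N_0$ completes the proof of (2.3.1).

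\section{Textures}

\subsection{Phase slips and the Landau criterion}

From now on $\Delta=fe^{i\varphi}\mathcal C$ on $\Sigma$, where $f\ge0$ and $\mathcal C$ is a constant unitary spin matrix. This includes singlet pairing and $^3$He-A with a uniform spin axis. With $\zeta=e^{i\chi}\mathcal C$, Eq.~(2.2.4) at $\omega=0$ becomes Adler's equation for phase locking \cite{Adler}:
$$
\dot\chi=2f\sin(\varphi-\chi),\qquad \varrho=\overline{\dot\chi}.
\eqno(4.1.1)
$$
The bar denotes the time average along the orbit.

In this section we assume that $\varphi$ is absolutely continuous on almost every orbit, and that $\dot\varphi$ is integrable on $\Sigma$. The lag $\vartheta=\varphi-\chi$ obeys
$$
\dot\vartheta=\dot\varphi-2f\sin\vartheta .
\eqno(4.1.2)
$$
The difference $\overline{\dot\varphi}-\varrho$ is the mean rate at which the phase slips. For every $0<\beta\le\pi/2$,
$$
\pm\left(\overline{\dot\varphi}-\varrho\right)\le\frac\pi\beta\;\overline{\left(\pm\dot\varphi-2f\cos\beta\right)_+}\;,
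\eqno(4.1.3)
$$
where $(\cdot)_+$ is the positive part.

To see this, let $J(\vartheta)$ have slope $\pi/\beta$ where $|\vartheta-\pi/2|\le\beta$ modulo $2\pi$, and slope zero elsewhere. Then $J(\vartheta)-\vartheta$ is bounded. Where the slope is nonzero we have $\sin\vartheta\ge\cos\beta$, and so $\dot J\le(\pi/\beta)(\dot\varphi-2f\cos\beta)_+$. Averaging in time gives the upper sign. The reflection $\vartheta\to-\vartheta$ gives the lower one.

Taking $\beta$ small, we see that there are no slips if $|\dot\varphi|$ stays uniformly below $2f$. This is the Landau criterion, since $\hbar\dot\varphi/2$ is the Doppler shift and $\hbar f$ is the gap.

\subsection{Bound on the angular momentum}

At $\beta=\pi/2$, Eq.~(4.1.3) gives $|\varrho|\le\overline{|\dot\varphi|}$. Consider a vortex of winding number $n$ in a superfluid of chirality $\nu$, so that $\varphi=n\phi+\nu\phi_p$ with $\phi_p=\arg(p_1+ip_2)$. The amplitude $f(x,p)$ is arbitrary and need not be axisymmetric.

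The momentum conjugate to $\phi$ is $L$, and $\dot\phi=\partial\epsilon/\partial L$. An integration by parts in $L$ gives $\int L\dot\phi\,d\mu=\Omega$. Polar coordinates in momentum space give the same for $\phi_p$:
$$
\int_\Sigma L\dot\phi\,d\mu=\int_\Sigma L\dot\phi_p\,d\mu=\Omega .
\eqno(4.2.1)
$$
If $\partial_rV\ge0$, both integrands are non-negative, and (2.3.1) yields
$$
|\mathcal L|\le\frac{|n|+|\nu|}2 .
\eqno(4.2.2)
$$
For $n,\nu\ge0$ the right side is the value for a condensate of molecules. Thus the anomaly can only lower the angular momentum, as was found in the examples of \cite{TNO,Prem,HeNie}.

The bound is sharp for $n,\nu\ge0$. If $f>0$ almost everywhere and $f$ is multiplied by $\lambda\to\infty$, then (4.1.3) with $\beta=\pi/3$ and dominated convergence give $\mathcal L\to(n+\nu)/2$.

\subsection{Mass current anomaly in $^3$He-A}

Let $d=3$ and
$$
fe^{i\varphi}=\lambda\,\Delta_0(x)\;p\cdot(\hat e_1+i\hat e_2),\qquad \hat l=\hat e_1\times\hat e_2 .
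\eqno(4.3.1)
$$
Here $\Delta_0>0$, and $\hat e_1,\hat e_2$ are any smooth orthonormal vector fields. Large $\lambda$ means a texture which varies slowly on the scale $\xi$.

The nodes $p\times\hat l=0$ have codimension two in $\Sigma$, so almost every orbit misses them. With $q=|p\times\hat l|$ one has $|\dot\varphi|\le C/q$ and $f\ge\lambda q/C$. Moreover $d\mu=mp_F(x)\,d^3x\,d^2\hat p$, where $p_F=\sqrt{-2mV}$. It follows that
$$
\mu\{q<s\}\le Cs^2\int_{V<0}\frac{d^3x}{p_F}\le C's^2 .
$$
In particular $\dot\varphi$ is integrable. In (4.1.3) with $\beta=\pi/3$, only the region $q<C\lambda^{-1/2}$ contributes, and so
$$
\left|\int_\Sigma L(\varrho-\dot\varphi)\,d\mu\right|
\le3\int_\Sigma|L|\,(|\dot\varphi|-f)_+\,d\mu\le C\lambda^{-1/2}.
\eqno(4.3.2)
$$

If $\varrho$ is replaced by $\dot\varphi$, the leading term of (3.3.4) becomes $\int d^3x\,(x\times j)_3$, with
$$
j=\frac{3\hbar m\,n_N}{2p_F^2}\,\langle p\,\dot\varphi\rangle_{\hat p},\qquad
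n_N=\frac{p_F^3}{3\pi^2\hbar^3}.
$$
The brackets denote the average over directions. Introducing $v_{s,i}=(\hbar/2m)\,\hat e_1\cdot\partial_i\hat e_2$ and differentiating (4.3.1) along the orbit, we get
$$
\dot\varphi=\frac2\hbar\,p\cdot v_s
-\frac{p\cdot\hat l}{mq^2}\;\hat l\cdot\left[p\times(p\cdot\nabla)\hat l\,\right]
-\frac{(\hat l\times p)\cdot\nabla V}{q^2}.
$$
The three terms contribute to $j$, respectively,
$$
mn_Nv_s,\qquad
\frac{\hbar n_N}4\left[\nabla\times\hat l-2\hat l\,\big(\hat l\cdot(\nabla\times\hat l)\big)\right],\qquad
\frac\hbar4\,\nabla n_N\times\hat l .
$$
The second follows by taking the polar axis along $\hat l$ and using $\langle\cos^2\theta\rangle=1/3$. The third uses $\nabla n_N=-3mn_N\nabla V/p_F^2$. Their sum is
$$
j=mn_Nv_s+\frac\hbar4\nabla\times(n_N\hat l)
-\frac\hbar2\,n_N\,\hat l\,\big(\hat l\cdot(\nabla\times\hat l)\big).
\eqno(4.3.3)
$$

This is the current of Mermin and Muzikar \cite{MM}, Eq.~(5.2.10) of \cite{VV}. We have shown that it gives $\mathcal L$ for every texture with an error $O(\lambda^{-1/2})$, in spite of the nodes. The first two terms contribute
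$$
\frac\hbar2\int d^3x\;n_N\left(\hat e_1\cdot\partial_\phi\hat e_2+\hat l_3\right).
$$
For the axisymmetric vortex of \cite{VV} the bracket equals 1, and the last term of (4.3.3) gives (1.1). At finite $\lambda$ the local formula is replaced by (2.3.1).

\section{Vortices without axial symmetry}

\subsection{Zero modes on straight lines}

We now take $d=2$, singlet pairing, and the trap (2.1.2) with fixed $k$. For $r\ge r_0$ the gap on $\Sigma$ is $\Delta_0e^{in\phi}$. For $r<r_0$ it is any smooth function of $x$ and $p$. The core may be deformed or split, or may contain a cluster of vortices and antivortices.

As $R\to\infty$, the orbits near the core become straight lines traversed with speed $v_F=\sqrt{2E_F/m}$. We label a line by its direction $\theta$ and its angular momentum $L$. For each spin, the Andreev operator on the line has simple bound state energies $E_a(L,\theta)$. We assume that, for almost every $\theta$, they vanish only at finitely many points $L_a(\theta)$. Put $s_a=1$ or $-1$ if the branch crosses zero downward or upward as $L$ increases, and $s_a=0$ if it only touches zero. We shall prove that
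$$
\lim_{R\to\infty}\lim_{\hbar\to0}\;\hbar\left(\langle{\bf L}_3\rangle-\frac{n\hbar N}2\right)
=-\frac12\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_as_a(\theta)\,L_a(\theta)^2 .
\eqno(5.1.1)
$$

With $Q_a=L_a/\hbar$, this says that (1.2) remains valid without axial symmetry, provided it is averaged over directions. The quantities $Q_a(\theta)$ need not be quantum numbers.

As a check, suppose that the zero modes lie on the lines through unit vortices at points $x_a$. Then (5.1.1) gives $\langle{\bf L}_3\rangle-n\hbar N/2\simeq-\hbar k_F^2\sum|x_a|^2/4$, which is the hydrodynamic result for point vortices. For a multiply quantized axisymmetric core it gives the reduction found in \cite{Prem}. The same formula covers all the intermediate stages of the splitting.

\subsection{Counting the slips}

Choose $r_1\ge r_0$ with $|n|v_F\le\Delta_0r_1$. On any orbit or line with $L\ne0$, define $\vartheta=n\phi-\chi$, including inside the core. For $r\ge r_1$,
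$$
\dot\vartheta=n\dot\phi-2\Delta_0\sin\vartheta,\qquad |n\dot\phi|\le\Delta_0 .
\eqno(5.2.1)
$$
Let $I_j$ be the interval $|\vartheta-2\pi j|\le\pi/2$. While $r\ge r_1$, a solution cannot leave $I_j$. After a bounded time it is within $\pi/4$ of the centre, where solutions approach each other exponentially.

On a straight line there is consequently exactly one solution with $\vartheta\to0$ as $t\to-\infty$. As $t\to+\infty$, it either enters an interval $I_\kappa$ or tends to an odd multiple of $\pi$. Since $\frac d{dt}\log|v|=\Delta_0\cos\vartheta$ outside the core, the second case occurs exactly when the line has a zero mode. The integer $\kappa(L,\theta)$ is the number of slips on the line. Away from $L=0$ and the zero modes it is locally constant, and it vanishes for $|L|>p_Fr_1$.

At energy $E$ the equation for $\chi$ acquires the term $2E$. By the oscillation theorem for Dirac systems \cite{Weidmann}, the number of slips then drops by one whenever $E$ increases through an eigenvalue. Hence $\kappa$ drops by $s_a$ when $L$ increases through $L_a$. The jump at $L=0$ has no weight, and integration by parts gives
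$$
\int L\,\kappa(L,\theta)\,dL=\frac12\sum_as_aL_a^2 .
\eqno(5.2.2)
$$

We now return to the trap. Orbits with $|L|>p_Fr_1$ stay outside $r_1$ and have $\overline{\dot\vartheta}=0$. Cut the other orbits into passages, each running from one outer turning point to the next. Label a passage by $L$ and by the direction $\theta$ of the velocity at closest approach. Then $d\mu=dt\,dL\,d\theta$, and the map from one passage to the next preserves $dL\,d\theta$.

The change of $\vartheta$ in a passage is bounded uniformly in $R$. Indeed, the time spent inside $r_1$ and the change of $\phi$ there are bounded, and each outer leg changes $\vartheta$ by less than $2\pi$. Call a passage {\it regular} if it maps $I_0$ into $I_{\kappa(L,\theta)}$.

Fix a line with $L\ne0$ and no zero mode. For large enough $T$, the evolution on this line from $-T$ to $T$ maps $I_0$ into the interior of $I_\kappa$. The orbit in the trap converges to the line on $[-T,T]$, and outside this time interval it cannot take $\vartheta$ out of $I_0$ or $I_\kappa$. The passage is therefore regular for all large $R$. By bounded convergence, the measure of the irregular passages tends to zero.

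After an irregular passage we restart $\vartheta$ in the nearest interval $I_j$. This changes all later values by at most $2\pi$, because the evolution preserves order and commutes with shifts by $2\pi$. The total change of $\vartheta$ over many passages is thus $2\pi\sum\kappa$, up to a bounded error for each irregular passage. Birkhoff's theorem gives
$$
\int_\Sigma L\,(n\dot\phi-\varrho)\,d\mu=\int_\Sigma L\,\overline{\dot\vartheta}\,d\mu
\;\longrightarrow\;2\pi\int L\,\kappa\,dL\,d\theta\qquad(R\to\infty).
\eqno(5.2.3)
$$
Together with (2.3.1), (4.2.1) and (5.2.2), this proves (5.1.1).

\section{Chiral superfluid in a disc}

\subsection{Arbitrary radius}

Take $d=2$ and $fe^{i\varphi}=\Delta_0[(p_1+ip_2)/p_F]^\nu$ with $\nu\ge1$, where $p_F=\sqrt{2mE_F}$. We let $k\to\infty$ in (2.1.2) after $\hbar\to0$. This describes a specular wall whose thickness lies between the Fermi wavelength and $\xi=v_F/\Delta_0$.

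For fixed $0<|L|<p_FR$, the orbit tends to a billiard orbit. The time spent in the wall tends to zero, and the gap remains bounded there. The map of $\vartheta$ over one radial period therefore converges uniformly, and so does its rotation number. Since $|\varrho|\le2\Delta_0$, the limit can be taken inside (2.3.1).

Let $L=p_FR\cos\alpha$ with $0<\alpha<\pi/2$. A chord takes the time $T=2R\sin\alpha/v_F$. Along it, Eq.~(4.1.2) acts on the direction of the vector $(\cos\frac\vartheta2,\sin\frac\vartheta2)$ by the matrix ${\rm diag}(e^{\Delta_0T},e^{-\Delta_0T})$. A reflection turns the momentum by $2\alpha$, and so rotates this vector by $\nu\alpha$. The trace of the product determines the mean advance $\gamma$ of $\vartheta/2$ per reflection:
$$
\cos\gamma=\cosh\left(\frac{2R}\xi\sin\alpha\right)\cos\nu\alpha .
\eqno(6.1.1)
$$
If the right side lies outside $[-1,1]$, it is replaced by its sign. By continuity from $R/\xi=0$, the angle $\gamma$ lies in the same interval $[j\pi,(j+1)\pi]$ as $\nu\alpha$.

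We have $\varrho=2(\nu\alpha-\gamma)/T$, and orbits with negative $L$ contribute equally. Using $d\mu=dt\,dL\,d\theta$ and $\Omega=\pi^2p_F^2R^2$, we find
$$
\mathcal L=\frac2\pi\int_0^{\pi/2}(\nu\alpha-\gamma)\,\sin2\alpha\;d\alpha .
\eqno(6.1.2)
$$

As $R/\xi\to\infty$, $\gamma$ becomes a staircase with steps of $\pi$ at $\alpha_j=(j-\frac12)\pi/\nu$. Then $\mathcal L\to\nu/2-\sum_{j=1}^\nu\cos^2\alpha_j$. This equals $1/2$ for $\nu=1$ and $0$ for $\nu\ge2$, which is the result of \cite{TNO}. Eq.~(6.1.2) extends it to every radius. A crossover with the gap amplitude was seen numerically in \cite{Tada18}.

\subsection{$p$-wave and $d$-wave pairing}

For $\nu=1$ the angle $\gamma$ decreases with $R/\xi$, so $\mathcal L$ rises monotonically from $0$ to $1/2$. For large $R/\xi$, $\gamma$ is nonzero only on nearly radial chords, with $\cos\alpha\lesssim c_0=1/\cosh(2R/\xi)$. There $\gamma\simeq\arccos(\cos\alpha/c_0)$. Since $\int_0^1s\arccos s\,ds=\pi/8$, we obtain
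$$
\frac12-\mathcal L\sim\frac{c_0^2}2\sim2e^{-4R/\xi}\qquad(\nu=1,\ R/\xi\to\infty).
\eqno(6.2.1)
$$

For $\nu=2$, combine the angles $\alpha<\pi/4$ and $\pi/2-\alpha$ in (6.1.2). They have the same weight, and their values of $2\alpha-\gamma$ add up to
$$
\arccos\left[\cosh\left(\frac{2R}\xi\cos\alpha\right)\cos2\alpha\right]
-\arccos\left[\cosh\left(\frac{2R}\xi\sin\alpha\right)\cos2\alpha\right].
$$
Arguments larger than 1 are again replaced by 1. This difference is never positive, and it is negative for $\alpha$ just below $\pi/4$. Hence
$$
\mathcal L<0\qquad(\nu=2,\ 0<R/\xi<\infty).
\eqno(6.2.2)
$$
At every finite $R/\xi$, the angular momentum of the $d+id$ disc is opposite to that of its Cooper pairs. This is a finite size effect at weak coupling, distinct from the reversal found at strong pairing in \cite{Ojanen}.

\section{Conclusions}

We have shown that the angular momentum of a weakly paired Fermi superfluid is determined by the rotation number of the Andreev equation on classical orbits. This holds with nodes, singular cores and any spin structure, and without any symmetry of the order parameter. The two expressions compared in \cite{VV} appear as limits of one formula. In a slow texture the phase $\chi$ follows the order parameter except near the nodes, which gives the local helicity term. At a vortex core it slips, which gives the sum over zero modes.

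The result also shows what remains of the integer nature of the anomalous charge, a point stressed in \cite{VV}, once axial symmetry is lost. The integer is the number of slips on a single trajectory. The charge is an average of this integer over trajectories, and it need not be quantized.

Some limitations should be kept in mind. The order parameter is prescribed, and we have not solved the gap equation. Eq.~(2.3.1) gives the leading order in $1/k_F\xi$, and excludes traps such as the isotropic oscillator, in which all orbits close. The reduction (5.1.1) to straight lines has been proved for an $s$-wave far field; for the asymmetric vortices of $^3$He one must use (2.3.1) itself. Finally, the proof relies on the Fermi surface of the normal state, and makes no statement about the baryon number of electroweak strings.

\end{document}
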